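\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\ex}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rp}{\mathbb R_{\geq0}}
\DeclareMathOperator{\Expl}{Expl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title{Fiber products of exploded fibrations up to refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker proved that two transverse morphisms of exploded fibrations have a fiber product, provided that the fiber product of their bases has only standard corners. We show that up to refinement this hypothesis is unnecessary: every transverse pair has a fiber product which is again an exploded fibration.

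Sections \ref{bases}--\ref{delzant} prove the polyhedral statement behind this, that every locally finite rational polyhedral space, compact or not, can be cut into Delzant polytopes. The fiber product is constructed in section \ref{fiber}. In section \ref{obstruction}, we show that the refinement cannot always be confined to the strata where Parker's hypothesis fails. The obstruction comes from $K_5(\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

An exploded fibration, in the sense of \cite{P1}, has a base made of integral affine strata, and fibers which are manifolds with cylindrical ends. Corners of the base correspond to corners at infinity in the fibers, so each stratum must look locally like $\R^m\times[0,\infty)^k$. Call such corners standard. Theorem 7.1 of \cite{P1} gives a fiber product of transverse morphisms
\[\ex A\xrightarrow{f}\ex C\xleftarrow{g}\ex B\]
under the following hypothesis: for each pair of strata over which the fibers intersect, the set $\{f(a)=g(b)\}$ has standard corners. This is often false.

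For a first example, let $f$ and $g$ both be the explosion of the map $(x_1,x_2)\mapsto x_1x_2$ from $[0,\infty)^2$ to $[0,\infty)$. The fiber product of the bases is the cone over a square. Refining $\ex A$ and $\ex B$ does not help, because any corner at the origin of a subdivided quadrant still has two edges which map onto the target.

There are two known responses. One is to admit singular corners. Transverse fiber products exist among Parker's later exploded manifolds \cite{P2}, and among Joyce's manifolds with generalized corners \cite[Theorem 4.27]{J}. The other is to keep standard corners and blow up the answer. Kottke and Melrose \cite[Theorem C]{KM} do this for manifolds with corners, and obtain a universal property which holds after blowing up the test object. In their setting the base is a finite complex of cones, and the methods of toric resolution apply.

For a second example, take the fiber over $1$ of a morphism given on bases by $w_1+w_2+2w_3:[0,\infty)^3\to\R$. Its base is a triangle with one nonstandard vertex. An edge added to repair this vertex must end somewhere, and there it creates a new vertex. Showing that such a process can be brought to an end is the combinatorial part of semistable reduction. For finite complexes with rational vertices this is the theorem of Knudsen, Mumford and Waterman \cite{KKMS}. Real constants are treated by Adiprasito, Liu, Pak and Temkin \cite{ALPT} and by Adiprasito, Liu and Temkin \cite{ALT}. These proofs choose one small scale for the whole complex. The strata in \cite{P1}, however, are arbitrary integral affine manifolds with corners. They may be noncompact and have holonomy, so no single scale need suffice.

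We prove three results.
\begin{enumerate}
\item Every locally finite rational polyhedral space has a locally finite subdivision into polytopes with standard corners, compatible with any locally finite collection of polytopes (Theorem \ref{subdivision}). We use \cite{ALT} on compact pieces. The new step is to join subdivisions made at unrelated scales.
\item Any two transverse morphisms of exploded fibrations, or of exploded $\mathbb T$ fibrations, have a fiber product up to refinement (Theorem \ref{main}). There is no condition on the base maps, and no compactness or completeness assumption. This extends the Kottke--Melrose theorem from cones to all the bases allowed in \cite{P1}.
\item One would like the refinement to change nothing over the strata where the hypothesis of \cite{P1} already holds. For cones this can be arranged. In general it cannot, even when $\ex B$ is a point and the fiber product has a single polytope as its base (Theorem \ref{nostrong}).
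\end{enumerate}

\section{Bases and polyhedral spaces}\label{bases}

We use the definitions of \cite{P1}. A base $B$ consists of strata, and of inclusions which identify each face of a stratum with another stratum. The glued space is $|B|$. The fiber $M_b$ is an affine $T_bB$ bundle over a connected manifold with corners $W_b$. The corner strata of $W_b$ correspond to the inclusions out of the stratum of $b$, and their normal neighborhood bundles are the fibers over the larger strata. A \emph{point} of $\ex B$ is a point in the interior of $M_b$, for $b$ in the interior of a stratum. Morphisms are determined by their effect on points.

We make one change, which is to allow infinitely many strata. This is needed already for the zero set of $\sin:\R\to\R$.

\begin{defn}
A base is \emph{locally finite} if each stratum is the source of only finitely many inclusions.
\end{defn}

Every base in \cite{P1} is locally finite. We need two results from there.
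\begin{itemize}
\item[(R1)] \cite[Theorem 4.4]{P1} Each subdivision $B'\to B$ is the base map of a unique refinement $\ex B'\to\ex B$. This is a morphism which restricts to diffeomorphisms between the interiors of fibers.
\item[(R2)] \cite[Proposition 4.3]{P1} A morphism to $\ex B$ lifts uniquely to $\ex B'$ if its base map lifts to $B'$.
\end{itemize}
Both are proved in coordinate charts and patched by uniqueness, so they hold for locally finite bases. They also hold for exploded $\mathbb T$ fibrations \cite[section 5.2]{P1}.

\begin{defn}
A \emph{polyhedron} is a subset of $\R^n$ defined by finitely many inequalities $\ell\geq0$, where $\ell$ has integer coefficients and a real constant term. A \emph{polytope} is a compact polyhedron. Write $TQ$ for the lattice of integer vectors tangent to $Q$. A polyhedron is \emph{Delzant} if all its corners are standard.
\end{defn}

\begin{defn}
A \emph{polyhedral space} is a second countable, locally compact Hausdorff space $X$ with a class of embedded polytopes, closed under passing to subpolytopes, such that
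\begin{enumerate}
\item each point has a neighborhood which is a finite union of them;
\item any two meet in a finite union of polytopes on which their integral affine structures agree.
\end{enumerate}
A \emph{complex} in $X$ is a locally finite collection of these polytopes, called cells, which is closed under taking faces, and in which any two cells meet in a union of common faces. It is Delzant if its cells are.
\end{defn}

Real constants are handled by turning them into variables. Let $K$ be a finite complex, with each cell placed in some $\R^n$. Let $\Gamma\subset\R$ be a finite dimensional $\Q$-subspace containing $1$ and all coordinates of vertices. Put $\Gamma^*=\operatorname{Hom}_\Q(\Gamma,\R)$, and let $\theta_0\in\Gamma^*$ be the inclusion. It lies on no rational hyperplane. For $\theta\in\Gamma^*$, define $\theta Q$ by applying $\theta$ to the constants in the inequalities defining $Q$.

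By Fourier--Motzkin elimination, any assertion about the faces, intersections and unions of finitely many such polytopes depends only on the signs of finitely many elements of $\Gamma$. It therefore persists for $\theta$ near $\theta_0$. For a small rational simplicial cone $\omega$ with $\theta_0$ in its interior, the rational cones
\[Q_\omega=\{(x,\theta):\theta\in\omega,\ x\in\theta Q\}\]
and their faces form a conical complex $K_\omega\to\omega$, with fiber $K$ over $\theta_0$. Give it the lattices induced by $\Z^n\times\Lambda$, where $\Lambda\subset\Gamma^*$ is any lattice whose elements are integral on the coordinates of the vertices. For $\Gamma$ large and $\omega$ small, a given subdivision of $K$ induces a subdivision of $K_\omega$. Conversely, a rational subdivision of $K_\omega$ gives a subdivision of $K$ by taking the fiber over $\theta_0$.

\begin{lem}\label{finite}
Given finitely many polytopes in a polyhedral space, their union has a complex structure in which each of them is a union of cells.
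\end{lem}

\begin{proof}
First, any subdivision of a subcomplex $L$ of a finite complex $K$ extends to $K$. Indeed it induces a subdivision of $L_\omega$. Extend this over the other cones of $K_\omega$, in order of increasing dimension, by coning from interior rational points. Then take the fiber over $\theta_0$.

Now add the polytopes one at a time. Suppose that $K$ has been constructed and $Q$ is the next polytope. Cut each cell of $K$ in turn by hyperplanes, extending over $K$ each time, until $|K|\cap Q$ is a union of cells which are affinely embedded in $Q$. Then cut $Q$ by an arrangement of hyperplanes in which each of these cells is a union of faces. This subdivides the subcomplex $|K|\cap Q$, and we extend once more over $K$.
\end{proof}

\section{Families}\label{families}

\begin{defn}
A \emph{family} $S$ with set of \emph{colors} $I$ consists of a finite set of \emph{rays} $V=\coprod_{i\in I}V_i$ and a union of faces of $\Rp^V$. Let $\pi:\R^V\to\R^I$ add up the coordinates of each color, and put $S(a)=S\cap\pi^{-1}(a)$. The cells of $S(a)$ are products of simplices, and are Delzant. When all $a_i>0$, we call $S(a)$ a \emph{polystable complex}.
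\end{defn}

\begin{defn}
A family $S'$ with colors $J$ \emph{subdivides} $S$, with nonnegative integer matrix $N:\R^J\to\R^I$, if we are given an integer linear map $\rho:\R^{V'}\to\R^V$ such that $(\rho,\pi')$ is a bijection
\[S'\longrightarrow\{(x,b)\in S\times\Rp^J:\pi x=Nb\}\]
which sends cones into cones, and the lattice of each cone onto a saturated sublattice of $\Z^V\times\Z^J$.

Then $S'(b)$ is a subdivision of $S(Nb)$. Call it \emph{admissible} if all $b_j>0$ and all entries of $N$ are at least $2$.
\end{defn}

Subdivisions of families compose, and their matrices multiply. Our source of families is the following theorem.

\begin{thm}[{\cite[Theorem 2.7]{ALT}}]\label{alt}
Let $\mathcal X\to\mathcal B$ be a map of finite rational conical complexes. There are a subdivision $\mathcal B'$ of $\mathcal B$, with its lattices replaced by sublattices of finite index, and a subdivision $\mathcal X'$ of $\mathcal X\times_{\mathcal B}\mathcal B'$, with the following properties. All cones of $\mathcal X'$ and $\mathcal B'$ are generated by lattice bases. Each cone of $\mathcal X'$ and its lattice map onto a cone of $\mathcal B'$ and its lattice.
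\end{thm}

\begin{lem}\label{polystable}
Any finite complex $K$ has a polystable subdivision $S(b)$ in which subcomplexes of $K$ are given by subfamilies, and disjoint subcomplexes use no common ray. If a subcomplex of $K$ is a subdivision of a polystable complex $S_0(a)$, we can arrange that the corresponding subfamily gives an admissible subdivision of $S_0(a)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{alt} to the barycentric subdivision of $K_\omega\to\omega$. The point $\theta_0$ is an interior point $b$ of a full dimensional cone $\Rp^J$ of $\mathcal B'$. No ray of $\mathcal X'$ maps to zero, since the cells of $K$ are compact. So the part of $\mathcal X'$ over $\Rp^J$ is a family. Disjoint subcomplexes of $K$ give subcomplexes of $K_\omega$ meeting only at the origin.

For the last statement, place the cells of the given subcomplex in the orthant containing $S_0$. Choose $\omega$ and $\Lambda$ so that each $\theta(a_i)$ is positive on $\omega\setminus\{0\}$ and even on $\Lambda$. The relevant part of $K_\omega$ subdivides $\{(x,\theta):x\in S_0(\theta a)\}$, and the matrix $N$ represents $\theta\mapsto\theta a$.
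\end{proof}

We use two standard ways of subdividing a family $S$; compare the canonical triangulations in \cite{HPPS,ALT}. Fix a total order on each $V_i$.

For $n\in\Z_{\geq0}^I$, cut $S(n)$ by the hyperplanes $s\in\Z$ and $s-s'\in\Z$, where $s$ and $s'$ run over the partial sums of the coordinates of each color. This is the usual unimodular triangulation by alcoves. The cone over it is a family $E_n$ with one color, which subdivides $S$ with matrix $n$.

Any $x\in\Rp^V$ with $\pi x=a'+a''$, where $a',a''\geq0$, is uniquely $x'+x''$ with $\pi x'=a'$, $\pi x''=a''$ and $x'\preceq x''$. Here $x'\preceq x''$ means that in each color, every ray used by $x'$ precedes or equals every ray used by $x''$. If $S'$ and $S''$ subdivide $S$, define
\[S'*S''=\{(z',z'')\in S'\times S'':\rho z'\preceq\rho z'',\ \rho z'+\rho z''\in S\}.\]
The conditions depend only on supports, so this is a family. It subdivides $S$ with matrix $(N'\ N'')$. The lattice condition holds because $x'$ and $x''$ share at most one ray of each color, so they are integral when $x'+x''$ and $\pi x'$ are. Both constructions commute with restriction to subfamilies.

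\begin{defn}
A polystable complex $S(c)$ with colors $1,\dots,r$ \emph{separates} a subcomplex $X^-$ from a subcomplex $X^+$ if there are subsets $V_l^+\subset V_l$ whose coordinate sums $y_l$ satisfy
\[y_1=0\text{ on }X^-,\qquad y_l=c_l\text{ wherever }y_{l+1}>0,\qquad y_r=c_r\text{ on }X^+.\]
\end{defn}

\begin{lem}\label{separate}
Let $X^-$ and $X^+$ be subcomplexes of a polystable complex $S_0(a)$ which use no common ray. Then some family $S$, subdividing $S_0$ with a positive matrix, gives a polystable subdivision $S(c)$ which separates $X^-$ from $X^+$.
\end{lem}

\begin{proof}
Call a ray \emph{late} if it is not used by $X^-$, and order each $V_i$ with the late rays last. Write $a=\sum_{l=1}^rc_ln_l$ with $c_l>0$ and $n_l\in\Z_{>0}^I$. Put $S=E_{n_r}*\dots*E_{n_1}$, so that a point is a sum $x^r+\dots+x^1$ with $x^r\preceq\dots\preceq x^1$. Let $V_l^+$ consist of the vertices of the triangulation of $S_0(n_l)$ which use a late ray.

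The conditions on $X^\pm$ are clear. If $y_{l+1}>0$, then $x^{l+1}$ uses a late ray of some color $i$. All rays of color $i$ used by $x^l$ are then late. Since the $i$th entry of $n_l$ is positive, every vertex used by $x^l$ lies in $V_l^+$, and $y_l=c_l$.
\end{proof}

We shall let the sizes of the colors vary over a base.

\begin{defn}
Let $D$ be a complex of Delzant polyhedra. A continuous map $b:D\to\Rp^J$, integral affine on cells, has \emph{normal crossings} if the following holds for each cell $Q$ and each $x\in Q$. The $b_j$ which vanish at $x$, but not on all of $Q$, are primitive defining functions of distinct facets of $Q$.
\end{defn}

This property passes from a cell to its faces.

\begin{lem}\label{pullback}
If $b$ has normal crossings and $S$ is a family with colors $J$, then the sets $\{(x,z)\in Q\times\sigma:\pi z=b(x)\}$, for cells $Q$ of $D$ and cones $\sigma$ of $S$, form a Delzant complex.
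\end{lem}

\begin{proof}
Replacing $Q$ and $\sigma$ by faces, we may assume that $b_j$ vanishes identically on $Q$ exactly when $\sigma$ has no ray of color $j$. Fix $(x,z)$, and take standard coordinates on $Q\times\sigma$ there. For each remaining color, use the equation $\sum_{v\in V_j}z_v=b_j$ to eliminate one coordinate. If $b_j(x)>0$, eliminate some $z_v$ which is positive. If $b_j(x)=0$, eliminate $b_j$ itself. In both cases the eliminated inequality is locally redundant, so the remaining coordinates are standard.
\end{proof}

\section{Merging the coordinates of an orthant}

Write $|w|$ for the sum of the coordinates of $w\in\Rp^q$. For $q>1$ the function $|w|$ does not have normal crossings at the origin, although it is a sum of functions which do. The next lemma passes from such a sum near the origin to a single function further out.

\begin{lem}\label{merge}
For any $q\geq1$ and $\epsilon>0$, there are a finite subdivision $D$ of $\Rp^q$ into Delzant polyhedra and a map $(G_0,\dots,G_m)$ on $D$ with normal crossings, such that
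\begin{enumerate}
\item $\sum_\alpha G_\alpha=|w|$, and $G_0=|w|$ wherever $|w|\geq\epsilon$;
\item all vertices lie in $\{|w|<\epsilon\}$, and the recession cone of each cell is a face of $\Rp^q$.
\end{enumerate}
\end{lem}

\begin{proof}
We first achieve the weaker statement in which $G_1,\dots,G_m$ are only required to be bounded, with $\sum G_\alpha=|w|$ and the same condition on recession cones.

\emph{The quadrant.} Use coordinates $(u,v)$. Cut the triangle $u+v\leq4$ by the lines $u\in\Z$ and $v\in\Z$, and cut the square $[1,2]^2$ along $u+v=3$. Three triangles contain $(2,2)$. Let $\beta$ be the function, affine on cells, which is $1$ at $(2,2)$ and $0$ at the other vertices. For $u+v\leq4$, put
\[H_0=0,\qquad H_1=u-\beta,\qquad H_2=v+\beta.\]
Cut the region $u+v\geq4$ into four cells, and define $H_1$ on them as follows.
\[\begin{array}{c|cccc}
\text{cell}&u\leq1&u\geq1,\ v\geq2&1\leq v\leq2&v\leq1\\ \hline
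H_1&u&1&5-2v&4-v
\end{array}\]
There put $H_2=4-H_1$ and $H_0=u+v-4$. These functions are continuous and add up to $u+v$, and all cells are Delzant.

The function $H_1$ vanishes only on $u=0$. Every two dimensional cell meeting that axis has an edge on it and has $H_1=u$. The same holds for $H_2$ and $v$. Each of the four outer cells has an edge on $u+v=4$. So $(H_0,H_1,H_2)$ has normal crossings.

\emph{Induction on $q$.} For $q=1$ take $G_0=w$. Given $D$ and $G$ on $\Rp^q$, choose $\delta>0$ so that $G_0$ takes no value in $(0,4\delta]$ at a vertex. Shrink the construction on the quadrant by the factor $\delta$. Subdivide $D\times\Rp$ into the cells
\[\{(w,v):w\in Q,\ (G_0(w),v)\in R\},\]
where $Q$ is a cell of $D$ and $R$ is a cell of the quadrant. Replace $G_0$ by the three functions $H_i(G_0,v)$, with $H_0(G_0,v)$ as the new $G_0$.

We check the corners and the normal crossings at a point $(w,v)$. If $G_0$ vanishes on $Q$, the cell is the product of $Q$ with a face of $R$. If $G_0(w)>4\delta$, the cell is locally the product of $Q$ with an interval in $v$, and the only new function which can vanish is $H_2=v$. In the remaining case, the smallest face of $Q$ containing $w$ has a vertex where $G_0\leq4\delta$, and hence where $G_0=0$. So $G_0$ is one of the standard coordinates at this vertex, and all facets through $w$ pass through the same vertex. Near $w$, therefore, $Q$ is the product of some $Q'$ with the $G_0$ axis, and the other $G_\alpha$ vanishing at $w$ are coordinates on $Q'$. The new cell is locally $Q'\times R$.

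Since the other $G_\alpha$ are bounded, $dG_0(e)=|e|$ for $e$ in the recession cone of $Q$. It follows that the new recession cones are faces of $\Rp^{q+1}$.

\emph{Removing the bounded functions.} Put $y=|w|$. Choose $M$ greater than the maximum of $\sum_{\alpha\geq1}G_\alpha$, and greater than $y$ at every vertex. A face containing a point with $y\geq M$ is unbounded, so it contains a coordinate direction $e$. We have $dy(e)=1$, and $dG_\alpha(e)=0$ for $\alpha\geq1$. Near that point, each cell is thus a product $Q'\times\R$, with $y$ the last coordinate and $G_1,\dots,G_m$ functions on $Q'$.

For each $\alpha\geq1$, cut along $y=\alpha M$ and $y=\alpha M+G_\alpha$, and replace $G_\alpha$ by
\[\max\bigl(0,\min(G_\alpha,\ \alpha M+G_\alpha-y)\bigr).\]
Redefine $G_0$ so that the sum is still $y$. It is unchanged for $y\leq M$ and positive for $y\geq M$. The only corner needing attention is in a cell $\alpha M\leq y\leq\alpha M+G_\alpha$, at a point where $G_\alpha=0$. There the coordinates $G_\alpha$ and $y$ are replaced by $y-\alpha M$ and $\alpha M+G_\alpha-y$, and the second of these is the new $G_\alpha$. So the cells are Delzant and normal crossings are preserved. Now (1) and (2) hold with $\epsilon=(m+1)M$, and rescaling gives any $\epsilon$.
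\end{proof}

As in the last step, (2) implies that in $\{|w|\geq\epsilon\}$ each cell is locally a product with the $|w|$ axis. We may therefore cut $D$ along levels of $|w|$ in that region and remain Delzant.

\section{Delzant subdivisions}\label{delzant}

\begin{prop}\label{glue}
Suppose that a polystable complex $S(c)$ separates $X^-$ from $X^+$, and let $T'$ and $T''$ be admissible subdivisions of it. Then $S(c)$ has Delzant subdivisions $D'$ and $D''$ such that
\[D'=T'\text{ and }D''=T''\text{ on }X^-,\qquad D'=D''\text{ on }X^+.\]
\end{prop}

\begin{proof}
Put $K_0=S(c)$ and $K_l=\{y_l=c_l\}$. These subcomplexes decrease, and $X^+\subset K_r$. Let $\Delta_l$ be the simplex $\{w\in\Rp^{V_l^+}:|w|=c_l\}$. Let $O_1=S$, and for $l>1$ let $O_l$ be the whole orthant on $V_l\cup\dots\cup V_r$. Then $K_{l-1}$ is a union of faces of
\[\Delta_1\times\dots\times\Delta_{l-1}\times O_l(c_l,\dots,c_r).\]

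We modify $T'$ in $r$ steps. Before step $l$, the subdivision on $K_{l-1}$ will be the restriction of a product
\begin{equation}\label{state}
D_1\times\dots\times D_{l-1}\times S_l(b),
\end{equation}
where $D_i$ is a Delzant subdivision of $\Delta_i$ and $S_l(b)$ is an admissible subdivision of $O_l(c_l,\dots,c_r)$. For $l=1$ this is $T'$. Step $l$ changes only the last factor of \eqref{state}, only on $K_{l-1}$, and not where $y_l=0$. The set $\{y_l>0\}$ is open in $K_0$ and lies in $K_{l-1}$, so the result fits together with the subdivision outside $K_{l-1}$. If $V_l^+$ is empty there is nothing left to do.

Write a point of $O_l$ as $(w,x)$, where $w$ consists of the coordinates in $V_l^+$, and put $y=|w|$. Let $O^-$ be the subfamily where $w=0$, let $S^-$ be the part of $S_l$ over $O^-$, and abbreviate $(c_l,\dots,c_r)$ to $c$. Then $O_l(c)$ is a union of faces of
\begin{equation}\label{slab}
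\{(w,x):y\leq c_l,\ x\in O^-(c-ye_l)\},
\end{equation}
so it suffices to subdivide this set.

Let the colors of $S_l$ have sizes $b_1,\dots,b_s$ and columns $N_1,\dots,N_s$. Choose $0<\epsilon<b_1/3$, and apply Lemma \ref{merge} to the $w$ orthant. Put
\[N_0=N_1-e_l,\qquad N_k'=N_k-N_{lk}e_l\quad(0\leq k\leq s),\]
where $N_{lk}\geq1$ is the $l$ entry of $N_k$. Subdivide $O^-$ by the family
\[\tilde S=S^-*E_{N_0}*\dots*E_{N_0}*E_{e_l}*E_{N_0'}*\dots*E_{N_s'},\]
with $m+1$ copies of $E_{N_0}$. Call the sizes of its colors $b_1,\dots,b_s$; $\gamma_0,\dots,\gamma_m$; $\varphi$; and $b_0',\dots,b_s'$. Also write $b_0=\gamma_0$.

We make these sizes continuous functions of $w$. At $w=0$ they are the given $b_1,\dots,b_s$, and zero otherwise. As $y$ increases they change in the following stages. A dot denotes $d/dy$, and sizes not mentioned stay constant.
\begin{enumerate}
\item For $0\leq y\leq\epsilon$, put $\gamma_\alpha=G_\alpha(w)$ and $\dot b_1=-1$. At the end, $b_0=\epsilon$ and the other $\gamma_\alpha$ are zero.
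\item For $\epsilon\leq y\leq2\epsilon$, put $\dot\varphi=1$, $\dot b_0=2$ and $\dot b_1=-2$.
\item For $k=0,\dots,s$ in turn, put $\dot b_k=-1$, $\dot b_k'=1$ and $\dot\varphi=N_{lk}-1$, until $b_k=0$.
\item Put $\dot\varphi=-1$, until $\varphi=0$.
\end{enumerate}
In every stage, the sum of the columns weighted by their sizes remains equal to $c-ye_l$. In the last stage the $l$ entry of this identity reads $\varphi=c_l-y$, so the process ends exactly at $y=c_l$.

Cut the subdivision $D$ of Lemma \ref{merge} along the levels of $y$ at which the stages begin and end. The sizes have normal crossings. In stage (1) this is Lemma \ref{merge}, together with $b_1>0$. On each later interval, each size is either identically zero, or positive except possibly at one endpoint. At most one size of the second kind vanishes at each endpoint, and it does so with slope $\pm1$.

Lemma \ref{pullback} now gives a Delzant complex. The map $(w,z)\mapsto(w,\rho z)$ identifies it with a subdivision of \eqref{slab}, and preserves the lattices of cells by the saturation condition. At $y=0$ this subdivision is $S^-(b)$, as required. At $y=c_l$ it is
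\[D_l\times(E_{N_0'}*\dots*E_{N_s'})(b'),\]
where $D_l$ is the subdivision of $\Delta_l$ cut out by $D$. The columns $N'_k$ have $l$ entry zero and all other entries at least $2$, and all $b'_k>0$. So we have \eqref{state} for $l+1$.

After step $r$ we have a Delzant subdivision $D'$. It equals $T'$ on $X^-$, and equals $D_1\times\dots\times D_r$ on $K_r$. Each $D_l$ depends only on the subdivision chosen in Lemma \ref{merge} at step $l$. Run the construction for $T'$ and $T''$ together, using at each step a single such subdivision, with $\epsilon$ small enough for both.
\end{proof}

\begin{thm}\label{subdivision}
Let $X$ be a polyhedral space, with a locally finite collection of polytopes. Then $X$ is the union of a Delzant complex in which each of the given polytopes is a union of cells.
\end{thm}

\begin{proof}
Exhaust $X$ by sets $X_1\subset X_2\subset\cdots$, each a finite union of polytopes contained in the interior of the next. By Lemma \ref{finite}, the frontier $\partial X_k$ is also a finite union of polytopes. Lemmas \ref{finite}, \ref{polystable} and \ref{separate}, applied in that order, give inductively polystable complexes $T_n$ with union $X_{2n+1}$, such that
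\begin{enumerate}
\item the $X_k$ and $\partial X_k$ for $k\leq2n+1$ are subcomplexes, and so are the intersections of $X_{2n+1}$ with the given polytopes;
\item $T_n$ separates $X_{2n-1}\cup\partial X_{2n+1}$ from $\partial X_{2n}$;
\item $T_{n+1}$ restricts on $X_{2n+1}$ to an admissible subdivision of $T_n$.
\end{enumerate}
Then $T_{n+2}$ also restricts to an admissible subdivision of $T_n$. Apply Proposition \ref{glue} to $T_{n+1}$ and $T_{n+2}$, obtaining subdivisions $D_n'$ and $D_n''$ of $T_n$. Use
\[T_2\text{ on }X_1,\qquad D'_n\text{ on }X_{2n}\setminus\operatorname{int}X_{2n-1},\qquad D''_n\text{ on }X_{2n+1}\setminus\operatorname{int}X_{2n}.\]
The two subdivisions meeting along $\partial X_{2n}$ agree there by the proposition. The two meeting along $\partial X_{2n-1}$ both equal $T_{n+1}$ there. Their union is the required complex.
\end{proof}

\begin{cor}\label{base}
Let $B$ be a locally finite base. In each stratum, choose a locally finite collection of closed subsets, each locally a finite union of polytopes. Then $B$ has a locally finite subdivision whose strata are Delzant polytopes, in which each chosen subset is a union of cells.
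\end{cor}

\begin{proof}
We may assume $|B|$ connected. The map from the disjoint union of the strata to $|B|$ is proper. Take as polytopes in $|B|$ those polytopes in charts of strata which map injectively to $|B|$. A small box around the origin in $\R^m\times[0,\infty)^k$ is the union of the $k!$ pieces on which the last $k$ coordinates are ordered. Each piece meets the interior of only one face of each dimension, so it maps injectively. Thus $|B|$ is a polyhedral space.

Write each stratum and each chosen subset as a locally finite union of such polytopes, and apply Theorem \ref{subdivision}. The interior of each cell then lies in the interior of one stratum, and the whole cell lifts to that stratum. This gives the required map of bases.
\end{proof}

\section{Fiber product}\label{fiber}

Recall that $f$ and $g$ are \emph{transverse} if, whenever $f(a)=g(b)$, the maps $f_a$ and $g_b$ are transverse on the interiors of $M_a$ and $M_b$.

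\begin{thm}\label{main}
Let $\ex A\xrightarrow{f}\ex C\xleftarrow{g}\ex B$ be transverse morphisms of exploded fibrations with locally finite bases. There is an exploded fibration $\ex Z$, with morphisms $p:\ex Z\to\ex A$ and $q:\ex Z\to\ex B$ satisfying $fp=gq$, which has the following properties.
\begin{enumerate}
\item The map $(p,q)$ is a bijection from the points of $\ex Z$ to the pairs of points of $\ex A$ and $\ex B$ with the same image in $\ex C$.
\item Suppose that $\ex D$ has a locally finite base, and that $p':\ex D\to\ex A$ and $q':\ex D\to\ex B$ satisfy $fp'=gq'$. Then there are a refinement $r:\ex D'\to\ex D$ and a unique morphism $h:\ex D'\to\ex Z$ with $ph=p'r$ and $qh=q'r$.
\end{enumerate}
The same statement holds for exploded $\mathbb T$ fibrations.
\end{thm}

\begin{proof}
Let $\ex P=\ex A\times\ex B$, and let $u,v:\ex P\to\ex C$ be given by $f$ and $g$. If $u$ and $v$ send a stratum $P_j$ to the same stratum of $C$, let $Z_j\subset P_j$ be the set where they agree as maps to that stratum. Otherwise let $Z_j$ be empty. By Corollary \ref{base} and (R1), there is a refinement $\ex P'\to\ex P$ in which each $Z_j$ is a union of cells. Call the cells contained in some $Z_j$ \emph{solution cells}. We now work in $\ex P'$, where the local argument of \cite[Theorem 7.1]{P1} applies. We give it in the form we need.

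Let $b$ be interior to a solution cell $\sigma$, and let $Z_b$ be the subset of the interior of $M_b$ where $u_b=v_b$. Since $du=dv$ on $T\sigma$, this set is invariant under the action of $T_b\sigma$ and under parallel transport. Let $\bar Z_b$ be its closure in $M_b$.

Consider a point $x\in W_b$ below $\bar Z_b$. Take boundary defining functions $x_1,\dots,x_k$ vanishing at $x$, and further smooth coordinates $s$. The corner stratum through $x$ corresponds to a cell $\tau\supset\sigma$, which near $b$ is $\sigma\times[0,\infty)^k$. By continuity $u_b$ and $v_b$ agree at $x$, so $u$ and $v$ send $\tau$ to the same stratum of $C$. In a log smooth chart of the target, the equation $u_b=v_b$ becomes
\[\lambda(-\log x_1,\dots,-\log x_k)+H(x_1,\dots,x_k,s)=0.\]
Here $H$ is smooth, and $\lambda$ is the linear map $du-dv$ on $T\tau/T\sigma$.

Solutions accumulate at $x$, so $\lambda$ is bounded along a sequence all of whose coordinates tend to $+\infty$. Therefore $\ker\lambda$ meets the open orthant: otherwise some linear combination of the components of $\lambda$ would have nonnegative coefficients, not all zero. So $u=v$ at an interior point of $\tau$. This makes $\tau$ a solution cell, and hence $\lambda=0$.

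On the fibers over the interior of $\tau$, the equation is $H(0,s)=0$. Refinements are diffeomorphisms on the interiors of fibers, so transversality says that $\partial H/\partial s$ is surjective at $x$. By the implicit function theorem, $\bar Z_b$ is a log smooth space. Its coordinates are the affine coordinates of $M_b$, the $x_i$, and some of the coordinates $s$. Conversely, if $\tau\supset\sigma$ is any solution cell, then $\lambda=0$, and the same theorem shows that every solution over $\tau$ lies over a boundary point of $\bar Z_b$. Thus the normal neighborhood bundles of $\bar Z_b$ are exactly the components of the solution sets over the solution cells containing $\sigma$.

Cells are contractible, so parallel transport identifies the components of $\bar Z_b$ for all $b\in\sigma$. Give $\ex Z$ one copy of $\sigma$ for each component, with that component as fiber. Restrict the connections and the normal neighborhood isomorphisms from $\ex P'$. This defines an exploded fibration satisfying (1).

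For exploded $\mathbb T$ fibrations, the equations coming from affine and boundary coordinates have the form $z^\lambda H=1$ with $H$ smooth and nonvanishing. Taking the logarithm of the absolute value gives $\lambda=0$ as before, and the rest is unchanged.

For (2), apply Corollary \ref{base} to $D$ and the preimages under $(p',q')$ of the cells of $P'$. By (R1) and (R2), this gives a refinement $\ex D'$ on which $(p',q')$ lifts to $\ex P'$. The lift sends each connected fiber into a component of some $\bar Z_b$. It is log smooth as a map to that component, whose coordinates are restrictions of coordinates on $M_b$. This defines $h$, which is unique by (1).
\end{proof}

If all the $W_b$ of $\ex A$ and $\ex B$ are compact, each $\bar Z_b$ has finitely many components, and $\ex Z$ has a locally finite base. The theorem can then be restated as follows.

\begin{cor}
Take the category of exploded fibrations with locally finite base and all $W_b$ compact, and invert the refinements. In the resulting category, every transverse pair of morphisms has a fiber product.
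\end{cor}

\begin{proof}
Refinements are monomorphisms and are closed under composition. By the last paragraph of the preceding proof, any morphism lifts to a given refinement of its target after its source is refined. So morphisms out of $\ex D$ in the localized category form the filtered colimit, over refinements $\ex D'$, of morphisms out of $\ex D'$. Now apply Theorem \ref{main}(2).
\end{proof}

\begin{rem}
The subdivision $P'$ is finite when $|A|$ and $|B|$ are compact. It can also be chosen finite when $A$, $B$ and $C$ each consist of finitely many convex polyhedra, and those of $A$ and $B$ contain no line. In that case the cones $(P_j)_\omega$ are defined as in section \ref{bases}, and after two barycentric subdivisions they glue to a simplicial conical complex. Subdivide further so that the $(Z_j)_\omega$ are unions of cones, and apply Theorem \ref{alt}. The cells over $\theta_0$ are products of simplices and orthants, and the proof of Theorem \ref{main} applies to them.
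\end{rem}

\section{Strata which must be refined}\label{obstruction}

A complex of cones can be resolved without subdividing its Delzant cones. The corresponding strengthening of Theorem \ref{main} would leave alone every stratum on which the hypothesis of \cite{P1} holds. We show that this is impossible.

We attach a characteristic class to a Delzant complex. The idea is suggested by the local formulas for Pontryagin classes of Levitt and Rourke \cite{LR} and Gaifullin \cite{G}, but the class used here comes from the tangent lattices of the cells.

\subsection{A characteristic class}

\begin{defn}
A \emph{based diagram} on a poset is a functor $i\mapsto L_i$ to lattices and split injections, together with an unordered basis $A_{ij}$ of $L_j/L_i$ for each $i\leq j$. For $i\leq j\leq k$, we require that $A_{ij}\subset A_{ik}$ and that $A_{ik}\setminus A_{ij}$ project onto $A_{jk}$.
\end{defn}

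Let $\phi:\mathcal F\to\mathcal L$ be the reduced free abelian group functor, from finite pointed sets to lattices. Both are Waldhausen categories, with split injections as cofibrations and isomorphisms as weak equivalences. An object of the relative construction $S_p\phi$ of \cite[section 1.5]{W} amounts to a based diagram on $\{0<\dots<p\}$. Put $\mathcal W=|wS_\bullet\phi|$.

A based diagram on a poset $\Pi$ thus defines a map $|\Pi|\to\mathcal W$, and one on $\Pi\times\{0<1\}$ defines a homotopy. A local system of rank $n$ lattices is a based diagram with all $A_{ij}$ empty. This gives a map $BGL_n(\Z)\to\mathcal W$.

\begin{lem}\label{borel}
For large $n$, this map is nonzero on $H_5(\,\cdot\,;\Q)$.
\end{lem}

\begin{proof}
The horizontal and vertical nerves of a groupoid give homotopic maps to its double nerve. So our map is homotopic to the inclusion of $BGL_n(\Z)$ in $|w\mathcal L|=|wS_0\phi|$. There is a commutative square
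\[\begin{array}{ccc}
|w\mathcal L|&\longrightarrow&K(\Z)=\Omega|wS_\bullet\mathcal L|\\
\downarrow&&\downarrow\\
\mathcal W&\longrightarrow&Y=\Omega|wS_\bullet S_\bullet\phi|.
\end{array}\]
By \cite[Proposition 1.5.5]{W}, the sequence $|wS_\bullet\mathcal L|\to|wS_\bullet S_\bullet\phi|\to|wS_\bullet S_\bullet\mathcal F|$ is a homotopy fibration. It gives exact sequences $K_i(\mathcal F)\to K_i(\Z)\to\pi_iY$. By the Barratt--Priddy--Quillen theorem, $K_i(\mathcal F)$ is the $i$th stable homotopy group of spheres, which is finite for $i>0$. So $K(\Z)\to Y$ is injective on rational homotopy in positive degrees. As a map of loop spaces, it is then injective on the rational homology of each component.

Borel \cite{B} proved that $K_5(\Z)\otimes\Q\cong\Q$. Hence $H_5(BGL(\Z)^+;\Q)\neq0$. This group is the colimit of the groups $H_5(BGL_n(\Z);\Q)$, so the top row of the square is nonzero on $H_5(BGL_n(\Z);\Q)$ for large $n$.
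\end{proof}

If $F$ is a face of a Delzant polytope $Q$, the normal cone of $Q$ along $F$ is generated by a basis of $TQ/TF$. These bases make $Q\mapsto TQ$ a based diagram on the poset of cells of a Delzant complex $K$. We obtain a map
\[\kappa:|K|\longrightarrow\mathcal W\]
which is compatible with restriction to subcomplexes.

\subsection{A complex on which the class is nonzero}

Let $E$ be a local system of rank $n$ lattices on a finite simplicial complex $\Sigma$. Regard each simplex $\tau$ as a standard simplex with barycentric coordinates $t_i$, and let $E_\tau$ be the lattice of sections over it.

\begin{lem}\label{bundle}
There are full dimensional Delzant polytopes $Q_\tau\subset\tau\times(E_\tau\otimes\R)$, with rational vertices, such that the part of $Q_\tau$ over each face $\sigma\subset\tau$ is $Q_\sigma$.
\end{lem}

\begin{proof}
Choose lattice cubes $B_\tau\subset E_\tau\otimes\R$, with $B_\sigma$ in the interior of $B_\tau$ whenever $\sigma\subsetneq\tau$. By induction on dimension we construct $Q_\tau\subset\tau\times B_\tau$, and a finite set $U_\tau$ of integral affine functions of $e\in E_\tau\otimes\R$ and of all the barycentric coordinates. They will have the following properties.
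\begin{itemize}
\item[(a)] The members of $U_\sigma$ for $\sigma\subset\tau$, together with the $t_i$ for $i\in\tau$ if $\dim\tau>0$, are primitive defining functions for the facets of $Q_\tau$, one for each facet.
\item[(b)] If $\tau\cup\sigma$ is a simplex and $\tau\not\subset\sigma$, the members of $U_\tau$ are positive on $Q_\sigma$.
\end{itemize}

Let $Q^0\subset\tau\times B_\tau$ be cut out by the $U_\sigma$ with $\sigma\subsetneq\tau$. By (b), its part over a proper face $\sigma$ is $Q_\sigma$. At a point over the interior of $\sigma$, the inequalities which are equalities come from the $t_i$ with $i\notin\sigma$ and from the $U_{\sigma'}$ with $\sigma'\subset\sigma$. By (a), these form part of a coordinate system. So $Q^0$ is Delzant at all points over $\partial\tau$.

Resolve the normal fan of $Q^0$ by star subdivisions at interior points of nonregular cones, as in toric resolution \cite[section 2.6]{F}. Each subdivision truncates a face along which the polytope is not Delzant. Such a face is disjoint from the part over $\partial\tau$. Small rational truncations therefore give a Delzant polytope $Q_\tau$ which agrees with $Q^0$ near that part. Each old function vanishes somewhere over $\partial\tau$, where it is part of a coordinate system, so the old functions define distinct facets of $Q_\tau$. Let $U_\tau$ consist of primitive defining functions of the other facets. These are positive on the part of $Q_\tau$ over $\partial\tau$.

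It remains to extend the members of $U_\tau$ to the other barycentric coordinates so that (b) holds, including for the $Q_\sigma$ not yet constructed. Add $M\sum_{i\notin\tau}t_i$ to each of them. For $\sigma$ as in (b), $Q_\sigma$ will lie in the compact subset of $\sigma\times B_\sigma$ cut out by the $U_{\sigma'}$ with $\sigma'\subset\sigma$ and $\dim\sigma'<\dim\tau$. The part of this subset where $\sum_{i\notin\tau}t_i=0$ lies in $Q_{\tau\cap\sigma}$, where our functions are positive. So any large integer $M$ works.
\end{proof}

Let $K_1$ be the complex of all faces of the $Q_\tau$. The cells $Q_\tau$ form a subposet isomorphic to the poset of simplices of $\Sigma$.

\begin{lem}\label{class}
On this subposet, $\kappa$ is homotopic to the map defined by $E$.
\end{lem}

\begin{proof}
The based diagram is $\tau\mapsto T\tau\oplus E_\tau$. For $\sigma\subset\tau$, the basis consists of the vectors $e_i-e_v$ with $i\in\tau\setminus\sigma$, where $v$ is any vertex of $\sigma$. Give $\tau\mapsto\Z^\tau\oplus E_\tau$ the bases $\{e_i\}$. The inclusions
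\[T\tau\oplus E_\tau\ \subset\ \Z^\tau\oplus E_\tau\ \supset\ E_\tau\]
each extend to a based diagram on the product of the poset with $\{0<1\}$. For the first, give $\Z^\tau/T\sigma$ the basis $\{e_v\}\cup\{e_i-e_v:i\in\tau\setminus\sigma\}$. For the second, give $\Z^\tau$ its standard basis.
\end{proof}

\subsection{The example}

\begin{thm}\label{nostrong}
There is a polytope $P$ with rational vertices such that every subdivision of $P$ into Delzant polytopes subdivides some face of $P$ which is already Delzant.

Moreover, $P$ is the fiber product of the bases of two transverse morphisms, one of which is the inclusion of a point. This holds both for exploded fibrations and for exploded $\mathbb T$ fibrations.
\end{thm}

\begin{proof}
By Lemma \ref{borel}, choose $\Sigma$ and $E$ so that the resulting map $\Sigma\to\mathcal W$ is nonzero on rational $H_5$. For each simplex $\alpha$, let $\Sigma_\alpha$ be the union of the simplices which meet $\alpha$. After subdividing $\Sigma$, we may assume that $E$ is trivial on each $\Sigma_\alpha$. Construct $K_1$. By Lemma \ref{class}, $\kappa$ is nonzero on $H_5(K_1;\Q)$.

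We must replace $K_1$ by a complex of faces of one polytope. Let $\ell_\alpha:E\otimes\R\to\R^n$ be a trivialization over $\Sigma_\alpha$ plus an integer constant, chosen so that all its components are positive on the part of $K_1$ over $\Sigma_\alpha$. Let $R_\tau$ be the set of $(t,e,(z_\alpha))$ with $(t,e)\in Q_\tau$, $z_\alpha\in\R^n$, and
\[0\leq z_\alpha\leq\ell_\alpha(e)\quad\text{if }\tau\subset\Sigma_\alpha,\qquad z_\alpha=0\quad\text{otherwise}.\]
This is a bundle of boxes over $Q_\tau$, so it is Delzant. Its part over $\sigma\subset\tau$ is a face of $R_\sigma$. The faces of the $R_\tau$ thus form a Delzant complex $K_2$, which contains $K_1$ as the subcomplex $z=0$.

Let $R'_\tau$ be the face of $R_\tau$ where $z_\alpha=\ell_\alpha(e)$ for all $\alpha$ meeting $\tau$. Let $K_3\subset K_2$ be the union of the $R'_\tau$. Over the interior of $\tau$, the complexes $K_2$ and $K_3$ coincide with $R_\tau$ and $R'_\tau$. So both project onto $\Sigma$ with compact convex fibers. By the Vietoris--Begle theorem, the inclusion $K_3\subset K_2$ is an isomorphism on rational homology. Hence $\kappa$ is nonzero on $H_5(K_3;\Q)$.

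On the part of $K_3$ over the closed simplex $\tau$ we have $z_\tau=\ell_\tau(e)$, so $e$ is an integral affine function of $z$ there. Forgetting $e$ therefore embeds $K_3$ in the space with coordinates $(t,z)$, preserving the lattice of each cell. Let $P$ be the convex hull of the image.

The points of $P$ with $t\in\tau$ form a face, which is the convex hull of the part of $K_3$ over $\tau$. On this face we have the affine inequalities $z_\alpha\geq0$ for all $\alpha$, and $z_\alpha\leq\ell_\alpha(e)$ whenever $\tau\subset\Sigma_\alpha$. Within the part of $K_3$ over $\tau$, the polytope $R'_\tau$ is obtained by making some of these inequalities equalities. So $R'_\tau$ is a face of $P$, and $K_3$ is a complex of Delzant faces of $P$.

If a Delzant subdivision of $P$ left these faces intact, it would contain $K_3$ as a subcomplex. Then $\kappa$ would extend from $K_3$ over the contractible space $P$, and would vanish on $H_5(K_3;\Q)$. This is a contradiction.

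Finally, write $P=\{x\in\R^d:\lambda(x)\in[0,\infty)^k\}$ with $\lambda$ integral affine. Let $\ex R^d$ be the exploded fibration with base and fibers $\R^d$. Define
\[f:\ex R^d\times\Expl\bigl([0,\infty)^k\bigr)\longrightarrow\ex R^k\]
by $(x,w)\mapsto w-\lambda(x)$ on bases, and by the linear part of this map on fibers. It is a submersion on each fiber, so it is transverse to any point $g$ over $0$. The fiber product of the bases is $P$. Its faces are its intersections with the strata of the source, and the fibers intersect over all of them. For exploded $\mathbb T$ fibrations, use fibers $(\mathbb C^*)^d$, $\Expl(\mathbb C^k)$ and the corresponding monomial map.
\end{proof}

The polytope constructed here has large dimension, and we do not know the least dimension in which Theorem \ref{nostrong} holds. Nor do we know whether there are other obstructions.

\begin{ques}
Suppose that $K$ is a Delzant subdivision of the boundary of a polytope, and that $\kappa:|K|\to\mathcal W$ is nullhomotopic. Does $K$ extend to a Delzant subdivision of the polytope?
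\end{ques}

\begin{thebibliography}{99}
\bibitem{ALPT} K. Adiprasito, G. Liu, I. Pak and M. Temkin, \emph{Log smoothness and polystability over valuation rings}, arXiv:1806.09168.
\bibitem{ALT} K. Adiprasito, G. Liu and M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.
\bibitem{B} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.
\bibitem{F} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem{G} A. Gaifullin, \emph{Local formulae for combinatorial Pontryagin classes}, Izv. Math. 68 (2004), 861--910.
\bibitem{HPPS} C. Haase, A. Paffenholz, L. Piechnik and F. Santos, \emph{Existence of unimodular triangulations: positive results}, Mem. Amer. Math. Soc. 270 (2021).
\bibitem{J} D. Joyce, \emph{A generalization of manifolds with corners}, Adv. Math. 299 (2016), 760--862; arXiv:1501.00401.
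\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem{KM} C. Kottke and R. Melrose, \emph{Generalized blow-up of corners and fiber products}, Trans. Amer. Math. Soc. 367 (2015), 651--705; arXiv:1107.3320.
\bibitem{LR} N. Levitt and C. Rourke, \emph{The existence of combinatorial formulae for characteristic classes}, Trans. Amer. Math. Soc. 239 (1978), 391--397.
\bibitem{P1} B. Parker, \emph{Exploded fibrations}, arXiv:0705.2408.
\bibitem{P2} B. Parker, \emph{Exploded manifolds}, Adv. Math. 229 (2012), 3256--3319; arXiv:0910.4201.
\bibitem{W} F. Waldhausen, \emph{Algebraic K-theory of spaces}, in Lecture Notes in Math. 1126, Springer, 1985, 318--419.
\end{thebibliography}
\end{document}
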